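\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tor}{\mathcal T^d}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Repulsion, one sphere at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perkins proved a \textit{repulsion inequality} for the $d$-dimensional hard sphere model at densities up to $2^{-2-3d}$: random balls of radius $r$ cover at least as much volume on average when their centers are required to be more than $r$ apart as when they are independent. We give a short proof that resamples a single center and uses no inclusion/exclusion. It works at densities up to $4^{-d}$. The same argument gives Perkins's theorems on independent sets and matchings in regular graphs, each on a larger range of densities.
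\end{abstract}

\maketitle

\section{Introduction}

In a room where all birthdays are different, you meet someone whose birthday is today. How likely is it that the same is true of the next person you meet? The chance has dropped from $1/365$ to zero, because the date is taken.

A weaker form of this observation holds in geometry. If a point is covered by one ball, then a fixed fraction of the positions from which a second ball could cover it are taken. At low density this is enough to make a second covering less likely.

Let $\mathcal X$ be a compact metric space with a Borel probability measure $\mu$. Fix $r>0$ and write $B(x)$ for the closed ball of radius $r$ about $x$. Given independent samples $X_1,X_2,\dots$ from $\mu$, put
\[ V_k=\mu\big(B(X_1)\cup\dots\cup B(X_k)\big), \]
and let $E_k$ be the event that no two of $X_1,\dots,X_k$ are at distance $r$ or less.

\begin{prop}
\label{prop:main}
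Let $p,\delta\in(0,1]$. Suppose that $\mu(B(x))=p$ for all $x$, and that $\mu(B(x)\cap B(y))\ge\delta p$ whenever $x\in B(y)$. If $kp\le\delta$, then
\[ \E[V_k\mid E_k]\ \ge\ 1-(1-p)^k\ =\ \E[V_k]. \]
\end{prop}

\begin{proof}
Any $k-1$ balls leave uncovered a set of measure at least $1-(k-1)p>1-\delta$. In particular $\Pr[E_k]>0$, and we write $\PP=\Pr[\,\cdot\mid E_k]$. Take a further independent sample $Y$ from $\mu$. Let $A_i$ be the event that $X_i\in B(Y)$, and let $C_i=A_1\cup\dots\cup A_i$, with $C_0=\emptyset$. Averaging over $Y$ gives $\PP[A_i]=p$ and $\PP[C_k]=\E[V_k\mid E_k]$.

Fix $i\le k$, and reveal $Y$ and all of the $k$ centers except $X_i$. Under $\PP$, the remaining center $X_i$ has law $\mu$ conditioned on the free region $F=\mathcal X\setminus\bigcup_{j\ne i}B(X_j)$. The revealed points determine whether $C_{i-1}$ occurs. If it does, then some $B(X_j)$ with $j<i$ blocks at least a $\delta$ fraction of $B(Y)$, so the conditional probability of $A_i$ is
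\begin{equation}
\label{eq:key}
\frac{\mu(F\cap B(Y))}{\mu(F)}\ \le\ \frac{(1-\delta)p}{1-(k-1)p}\ \le\ p .
\end{equation}
Hence $\PP[A_i\cap C_{i-1}]\le p\,\PP[C_{i-1}]$, and
\[ 1-\PP[C_i]\ =\ 1-\PP[C_{i-1}]-p+\PP[A_i\cap C_{i-1}]\ \le\ (1-p)\big(1-\PP[C_{i-1}]\big). \]
Iterating gives $1-\PP[C_k]\le(1-p)^k$. Without the conditioning on $E_k$, each ball misses a given point independently with probability $1-p$, so $\E[V_k]=1-(1-p)^k$.
\end{proof}

The setting and the following terminology are due to Perkins \cite{perkins}.

\begin{defn}
The \emph{repulsion inequality} for $k$ points is the statement $\E[V_k\mid E_k]\ge\E[V_k]$. When all balls have measure $p$, the \emph{birthday inequality} for $n$ points is the statement $\Pr[E_n]\le(1-p)^{\binom n2}$.
\end{defn}

As observed in \cite{perkins}, repulsion inequalities multiply to give the birthday inequality. Thus if $np\le\delta$ in Proposition \ref{prop:main}, then
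\begin{equation}
\label{eq:birthday}
\Pr[E_n]=\prod_{k=1}^{n-1}\big(1-\E[V_k\mid E_k]\big)\le(1-p)^{\binom n2}.
\end{equation}

The main theorem of \cite{perkins}, Theorem 1 there, is the repulsion inequality for hard spheres at low density. Theorems 4 and 6 there are its analogues for independent sets and matchings. We know of no earlier proofs besides the original ones. These truncate the inclusion/exclusion expansion of $\E[V_k\mid E_k]$ after two terms and that of $\E[V_k]$ after three. They then bound the expected overlap of two balls through a triangle probability and a comparison of $\Pr[E_k]$ with $\Pr[E_{k-2}]$, and finally check that the gain exceeds the accumulated errors. Above, the factors $1-p$ appear one at a time, so neither side is expanded and \eqref{eq:key} is the only estimate. For each of the three models it remains only to read off $p$ and $\delta$.

The ingredients have precedents. A test point, the union bound on the blocked volume, and a ball of radius $r/2$ as a source of triangles all appear in \cite{perkins}. Moving one sphere while the others stay fixed, with the same union bound, underlies the mixing results of Kannan, Mahoney, and Montenegro \cite{kmm} and of Hayes and Moore \cite{hm}. Estimating the probability that no event occurs by adding one event at a time is familiar from Boppana and Spencer's proof of Janson's inequality \cite{bs}. For models with a variable number of particles, the occupancy method \cite{djpr,jjp} also uses a random test point, and resamples the whole configuration near it.

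\section{Hard spheres}

Let $\mathcal X$ be the unit torus $\tor=\R^d/\mathbb Z^d$ with Euclidean distance and Lebesgue measure, and let $v_d$ denote the volume of the Euclidean unit ball.

\begin{defn}
The hard sphere model with $n$ spheres of radius $r/2$ is the law of $(X_1,\dots,X_n)$ given $E_n$. Its density is $\alpha=nv_d(r/2)^d$ and its partition function is $Z_d(n,r)=\Pr[E_n]$. The free energy $F_d(\alpha)$ is the limit of $-\frac1n\log Z_d(n,r)$ as $n\to\infty$ with $\alpha$ fixed.
\end{defn}

The next two statements are Theorem 1 and Corollary 1 of \cite{perkins}, with the range $\alpha\le 2^{-2-3d}$ enlarged by a factor of $2^{d+2}$.

\begin{theorem}
\label{thm:sphere}
In every dimension $d\ge1$ and at every density $\alpha\le4^{-d}$, the hard sphere model satisfies the repulsion inequality for all $1\le k\le n$.
\end{theorem}

\begin{cor}
\label{cor:sphere}
If $\alpha\le4^{-d}$, then $Z_d(n,r)\le(1-p)^{\binom n2}$ and $F_d(\alpha)\ge2^{d-1}\alpha$.
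\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Balls of radius $r$ have volume $p\le v_dr^d$, and balls of radius $r/2$ have volume at least $2^{-d}p$.\footnote{Both are equalities for $r\le1/2$. In general a ball of radius $s$ in $\tor$ has the volume of $K_s=\{z\in[-\frac12,\frac12]^d:|z|\le s\}$, and $K_{r/2}\supseteq\frac12K_r$.} If $x$ and $y$ are within distance $r$, then $B(x)\cap B(y)$ contains the ball of radius $r/2$ about the midpoint of a shortest segment joining them. So Proposition \ref{prop:main} applies with $\delta=2^{-d}$, since $kp\le nv_dr^d=2^d\alpha\le2^{-d}$.
\end{proof}

Corollary \ref{cor:sphere} follows from \eqref{eq:birthday}, because for large $n$ we have $p=2^d\alpha/n$ and hence
\begin{equation}
\label{eq:exp}
(1-p)^{\binom n2}\le\exp\big(-(n-1)2^{d-1}\alpha\big).
\end{equation}

Perkins also showed that some restriction on the density is necessary. We include this separate result for completeness, and nothing else here depends on it. The proof is the cell construction from \cite{perkins}, run with a slightly denser packing and finished with two numerical comparisons in place of calculus.

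\begin{theorem}[{\cite[Theorem 2]{perkins}}]
Let $d=24$, $\rho=.001929$, and $(.79)^{24}\rho<\alpha<\rho$. Then the birthday inequality is false at density $\alpha$ for all large $n$.
\end{theorem}

\begin{proof}
The Leech lattice \cite{leech} gives a periodic sphere packing of $\R^{24}$ of density $\pi^{12}/12!>\rho_1:=.0019295$. Scale it so that each sphere has volume $\rho_1/n$. For large $n$ at least $n$ of the spheres lie in the unit cube. Keep $n$ of them, and shrink each about its center by the factor $1-t$, where $t=(\alpha/\rho_1)^{1/24}<1-10^{-5}$. The shrunken spheres are at distance at least $r$ from each other in the torus, so $E_n$ holds if each has one of the $X_i$ in its interior. Since $n!\ge(n/e)^n$,
\[ \Pr[E_n]\ge n!\,\big((1-t)^{24}\rho_1/n\big)^n\ge e^{-cn},\qquad c=1-\log\rho_1-24\log(1-t). \]
By \eqref{eq:exp} it suffices to check that $c<2^{23}\alpha$. If $t\le.85$, then $c<53$ and $2^{23}\alpha>2^{23}(.79)^{24}\rho>56$. If $t>.85$, then $c<284$ and $2^{23}\alpha>2^{23}(.85)^{24}\rho_1>327$.
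\end{proof}

\section{The hard-core model}

Let $G$ be a $d$-regular graph on $n$ vertices, with $d\ge1$, and let $\mu$ be uniform on its vertices. Put distinct vertices at distance $1$ if they are adjacent and at distance $2$ otherwise, and take $r=1$. Given $E_k$, the samples form a uniformly random independent set of size $k$. This is the hard-core model at density $\alpha=k/n$. The following doubles the range $\alpha\le(d+1)^{-2}$ of \cite[Theorem 4]{perkins}.

\begin{theorem}
\label{thm:hardcore}
The repulsion inequality holds for $k=\alpha n$ vertices of $G$ whenever $\alpha\le2/(d+1)^2$. In this range the number of independent sets of size $k$ satisfies
\[ \mathrm{IS}(k)\le\frac{n^k}{k!}\left(1-\frac{d+1}{n}\right)^{\binom k2}. \]
\end{theorem}

\begin{proof}
Balls are closed neighborhoods, so $p=(d+1)/n$. The balls about two equal or adjacent vertices share at least two vertices, so we may take $\delta=2/(d+1)$. Then $kp=\alpha(d+1)\le\delta$, and Proposition \ref{prop:main} applies. The count follows from \eqref{eq:birthday} and $\mathrm{IS}(k)=n^k\Pr[E_k]/k!$.
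\end{proof}

\section{Matchings}

Now let $\mu$ be uniform on the $m=nd/2$ edges of $G$. Put distinct edges at distance $1$ if they meet and at distance $2$ otherwise, and again take $r=1$. The event $E_k$ says that the samples form a matching of size $k$. The range in \cite[Theorem 6]{perkins} is $\alpha\le3/28$.

\begin{theorem}
\label{thm:matchings}
The repulsion inequality holds for $k=\alpha n/2$ edges of $G$ whenever $\alpha\le d^2/(2d-1)^2$, and so whenever $\alpha\le1/4$. In this range the number of matchings of size $k$ satisfies
\[ M(k)\le\frac{m^k}{k!}\left(1-\frac{2d-1}{m}\right)^{\binom k2}. \]
\end{theorem}

\begin{proof}
Here $p=(2d-1)/m$. If two edges contain the vertex $v$, then both of their balls contain all $d$ edges at $v$, so we may take $\delta=d/(2d-1)$. Then $kp=\alpha(2d-1)/d\le\delta$, and Proposition \ref{prop:main} applies. The count follows from \eqref{eq:birthday} and $M(k)=m^k\Pr[E_k]/k!$.
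\end{proof}

\section{Conclusions and questions}

For general regular graphs, Proposition \ref{prop:main} loses only a constant factor in the density. If $G$ is triangle-free, counting paths of length two in the hard-core model gives
\[ \E[V_2\mid E_2]-\E[V_2]=\frac{(d+1)^2}{n^2}-\frac{d(d-1)}{n(n-d-1)}, \]
which is negative when $n<(d+1)^3/(3d+1)$. Bipartite $d$-regular graphs exist for every even $n\ge2d$. So the repulsion inequality can fail at density $(6+o(1))/d^2$ as $d\to\infty$, about three times the bound in Theorem \ref{thm:hardcore}.

For particular models more is expected. Perkins \cite{perkins} conjectured that the repulsion inequality persists throughout the fluid phase of hard spheres and of the lattice hard-core model, and asked for a proof that it holds for matchings of every size. We settle neither question. Estimate \eqref{eq:key} treats the worst arrangement of the revealed points, although the proof needs it only on average over $C_{i-1}$. Can an averaged estimate extend Theorem \ref{thm:matchings} to all sizes?

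\end{document}
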